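# A direct proof of the orthogonality of the multivariable q-Racah polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Gasper–Rahman orthogonality relations, with norms, for both systems of multivariable $q$-Racah polynomials. In two suitable Newton bases, the moments of the weight are products of moments of independent $q$-beta distributions. The relevant inner products therefore split into independent single sums, which partial fractions evaluate. The proof quotes neither the one-variable orthogonality nor any hypergeometric identity.

## 1. The theorem

Write $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\dots)_n=(a)_n(b)_n\cdots$. The $q$-Racah polynomial of [GR, (2.1)], with its denominators cleared, is

$$
r_n(x;a,b,c,N)=\Big(\frac{q^N}{c}\Big)^{n/2}\sum_{j=0}^n\frac{(q^{-n},abq^{n+1},q^{-x},cq^{x-N})_j\,q^j}{(q)_j}\,(aq^{j+1},bcq^{j+1},q^{j-N})_{n-j}. \tag{1}
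$$

Fix integers $s\ge1$ and $N\ge0$, and parameters $a_1,\dots,a_{s+1},b$. Put

$$
A_0=u=\frac{a_1}{bq},\qquad A_k=a_1\cdots a_k,\qquad T_k=\frac{A_k}{u}\qquad(1\le k\le s+1).
$$

This choice of $A_0$ follows Iliev [I]; in [GR], $A_0=1$. For $\mathbf n,\mathbf m\in\mathbb Z_{\ge0}^s$, let $N_k=n_1+\dots+n_k$ and $M_k=m_1+\dots+m_k$, with $N_0=M_0=0$.

The variable $\mathbf x$ ranges over the integer points

$$0=x_0\le x_1\le\dots\le x_s\le x_{s+1}=N.$$

The polynomials and the weight [GR, (2.6), (2.16)] are

$$
R_{\mathbf n}(\mathbf x)=\prod_{k=1}^s r_{n_k}\big(x_k-N_{k-1};\,T_kq^{2N_{k-1}-1},\,a_{k+1}/q,\,A_kq^{x_{k+1}+N_{k-1}},\,x_{k+1}-N_{k-1}\big), \tag{2}
$$

$$
\rho(\mathbf x)=\frac{(q,qA_s)_N}{(a_{s+1},A_{s+1})_N}\,\frac{(a_1,bq)_{x_1}}{(q,qu)_{x_1}}\,u^{x_1}\prod_{k=1}^s\frac{(a_{k+1})_{x_{k+1}-x_k}(A_{k+1})_{x_{k+1}+x_k}(1-A_kq^{2x_k})}{(q)_{x_{k+1}-x_k}(qA_k)_{x_{k+1}+x_k}(1-A_k)}\,a_k^{-x_k}. \tag{3}
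$$

Let $\langle f,g\rangle=\sum_{\mathbf x}f(\mathbf x)g(\mathbf x)\rho(\mathbf x)$. To state the norms, put

$$
Z=\frac{(qA_s,T_{s+1})_N}{(a_{s+1},qu)_N}\Big(\frac{u}{A_s}\Big)^N,\qquad
E_d=\big(q^{-N},\,A_{s+1}q^N,\,q^{-N}/u,\,A_{s+1}q^N/u\big)_d,
$$

$$
h(T,U;i,j)=\frac{(q,U/T)_{j-i}\,(T)_{i+j}\,(1-U/q)}{(U/q)_{i+j}\,(1-Uq^{2j-1})}.
$$

**Theorem** (Gasper–Rahman [GR, (2.9), (2.14)]). *For all $\mathbf n,\mathbf m\in\mathbb Z_{\ge0}^s$,*

$$
\langle R_{\mathbf n},R_{\mathbf m}\rangle=\delta_{\mathbf n,\mathbf m}\;Z\,E_{N_s}\prod_{k=1}^s h(T_k,T_{k+1};N_{k-1},N_k). \tag{4}
$$

We treat $q,a_1,\dots,a_{s+1},b$ as indeterminates and fix square roots of the $A_k$. All sums are finite, so (4) then holds for all complex values at which the expressions above are defined. The restriction $N_s,M_s\le N$ of [GR] is not needed; the norm is zero when $N_s>N$. The second system of [GR] is treated in Section 5.

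## 2. Earlier proofs, and what is new

The case $s=1$ is due to Askey and Wilson [AW]. The $q=1$ version for all $s$ is due to Tratnik [T]. I know of two kinds of proof for general $s$ and $q$.

* **Iterating the one-variable theorem.** Gasper and Rahman [GR] quote the one-variable orthogonality and norm, and apply them $s$ times. At each stage they shift the parameters and the summation range, and rewrite the resulting norm as part of the next weight. The shortest version I know is Iliev's [I, Theorem 2.1], written for the continuous Askey–Wilson case; see [I, Remark 2.3] for the $q$-Racah parameters. It also takes the full one-variable theorem as input.

* **Connection coefficients.** Scarabotti [S] and Genest, Iliev and Vinet [GIV] obtain the polynomials as transition coefficients between two orthogonal bases of multivariable $q$-Hahn polynomials. This explains the orthogonality, but one must first construct both bases and compute the transition matrix.

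The iterative proof has two layers: the one-variable theorem, and the induction built on it. The proof below has one. It shows that the classical argument for $s=1$ can be run for all $s$ at once, with the same two elementary sums.

The new ingredients, to my knowledge, are the expansion (10) and the moment formula (11). Together they separate the variables, as formula (14) shows. The weight keeps its parameters throughout, no summation range is shifted, and no intermediate norm is computed or matched with a new weight. The three factors in (4) arise separately.

The other ingredients are classical. Pairing two Newton bases is the standard one-variable method of Askey, Wilson and Andrews; see [AA] and [BHS, Chapter 7]. Lemma 1 is the terminating ${}_6\phi_5$ sum, written for Bressoud's matrix [B]. Lemma 2 is a case of the $q$-Saalschütz sum. Both are proved here in a few lines.

## 3. Two elementary sums

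For integers $0\le x\le y$, put

$$
K_{A,B}(x,y)=\frac{1-Aq^{2x}}{1-A}\,\frac{(B/A)_{y-x}\,(B)_{y+x}}{(q)_{y-x}\,(qA)_{y+x}}\,A^{y-x},
$$

and put $K_{A,B}(x,y)=0$ for $y<x$. Note that $K_{A,A}(x,y)=\delta_{x,y}$.

**Lemma 1.** *For $j,y\ge 0$,*

$$
\sum_{x=0}^{y}K_{V,A}(j,x)\,K_{A,B}(x,y)=K_{V,B}(j,y). \tag{5}
$$

*Proof.* For any $A$ and $x$, the function $f_B(y)=K_{A,B}(x,y)$ satisfies

$$
f_{qB}(y)=B\,f_{qB}(y-1)+\frac{1-Bq^{2y}}{1-B}\,f_B(y),\qquad f_B(-1)=0. \tag{6}
$$

For $y<x$ all terms vanish. For $y\ge x$, division by $f_B(y)/\big((1-B)(1-B/A)\big)$ turns (6) into the identity

$$
(1-Bq^{y-x}/A)(1-Bq^{y+x})=\frac BA(1-q^{y-x})(1-Aq^{y+x})+(1-B/A)(1-Bq^{2y}).
$$

The recurrence (6) is linear and involves neither $A$ nor $x$, so both sides of (5) satisfy it. They agree at $B=A$, and (6) determines $f_{qB}$ from $f_B$. Hence they agree at $B=A,Aq,Aq^2,\dots$. Both are polynomials in $B$, so they are equal. ∎

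Next put

$$
c_{n,j}(\tau,\sigma)=\frac{(q^{-n},\sigma q^{n-1})_j\,q^j}{(q)_j}\,(\tau q^j)_{n-j}.
$$

In particular, $c_{n,n}(\tau,\sigma)=(-1)^nq^{-\binom n2}(\sigma q^{n-1})_n$.

**Lemma 2.** *For $0\le l\le n$,*

$$
\sum_{j=0}^n c_{n,j}(\tau,\sigma)\,\frac{(\tau)_{j+l}}{(\sigma)_{j+l}}=\delta_{l,n}\,(-\tau)^nq^{\binom n2}\,\frac{(q,\tau,\sigma/\tau)_n}{(\sigma)_{2n}}. \tag{7}
$$

*Proof.* The case $n=0$ is trivial, so let $n\ge1$. For a polynomial $f$ of degree at most $n$, partial fractions in $t$ give

$$
\frac{(q)_n\,t^nf(1/t)}{(t)_{n+1}}=\sum_{j=0}^n\frac{(q^{-n})_j\,q^j}{(q)_j}\,\frac{f(q^j)}{1-tq^j}. \tag{8}
$$

Take $f(w)=(\tau w)_l\,(\sigma q^lw)_{n-l}$, and then set $t=\sigma q^{n-1}$. We have

$$
(\tau q^j)_{n-j}(\tau)_{j+l}=(\tau)_n(\tau q^j)_l,\qquad
\frac{(t)_j}{(\sigma)_{j+l}}=\frac{(\sigma q^{j+l})_{n-l}}{(\sigma)_{n-1}(1-tq^j)}.
$$

So the sum in (7) is $(\tau)_n/(\sigma)_{n-1}$ times the sum in (8), and it equals $(q,\tau)_n\,t^nf(1/t)/(\sigma)_{2n}$.

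If $l<n$, then $f(1/t)$ contains the factor $(q^{l-n+1})_{n-l}=0$. If $l=n$, then

$$t^nf(1/t)=\prod_{i=0}^{n-1}(t-\tau q^i)=(-\tau)^nq^{\binom n2}(\sigma/\tau)_n. \qquad ∎$$

## 4. Proof of the theorem

For $1\le k\le s+1$, let $z_k=q^{-x_k}+A_kq^{x_k}$. For $0\le i\le j$, define

$$
\begin{aligned}
\phi_k[i,j]&=(q^{i-x_k},\,A_kq^{i+x_k})_{j-i}=\prod_{r=i}^{j-1}\big(1-q^rz_k+A_kq^{2r}\big),\\
\psi_k[i,j]&=(q^{i-x_k}/u,\,A_kq^{i+x_k}/u)_{j-i}=\prod_{r=i}^{j-1}\big(1-q^rz_k/u+A_kq^{2r}/u^2\big).
\end{aligned} \tag{9}
$$

These products concatenate: $\phi_k[i,j]\,\phi_k[j,l]=\phi_k[i,l]$, and likewise for $\psi_k$. For $k=s+1$ they are constants, and $\phi_{s+1}[0,d]\,\psi_{s+1}[0,d]=E_d$.

For a sequence $J=(0=J_0\le J_1\le\dots\le J_{s+1})$ and for $\mathbf m\in\mathbb Z_{\ge0}^s$, put

$$
\Phi_J=\prod_{k=1}^{s+1}\phi_k[J_{k-1},J_k],\qquad \Psi_{\mathbf m}=\prod_{k=1}^{s}\psi_k[M_{k-1},M_k].
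$$

### Step 1. Expand $R_{\mathbf n}$

Fix $\mathbf n$, and put

$$\tau_k=T_kq^{2N_{k-1}},\qquad \sigma_k=T_{k+1}q^{2N_{k-1}},\qquad \kappa=\prod_{k=1}^s(u\tau_k)^{-n_k/2}.$$

By direct substitution in (1), the $k$-th factor of (2) is

$$
(u\tau_k)^{-n_k/2}\sum_{j=0}^{n_k}c_{n_k,j}(\tau_k,\sigma_k)\;\phi_k[N_{k-1},N_{k-1}+j]\;\phi_{k+1}[N_{k-1}+j,N_k].
$$

When we multiply these factors, the neighbouring $\phi$'s concatenate. Therefore

$$
R_{\mathbf n}=\kappa\sum_{j_1=0}^{n_1}\cdots\sum_{j_s=0}^{n_s}\ \Phi_J\prod_{k=1}^s c_{n_k,j_k}(\tau_k,\sigma_k), \tag{10}
$$

where $J_k=N_{k-1}+j_k$ for $1\le k\le s$, and $J_{s+1}=N_s$.

### Step 2. The moments factor

We claim that, for all $J$ and $\mathbf m$,

$$
\langle\Phi_J,\Psi_{\mathbf m}\rangle=Z\;\phi_{s+1}[0,J_{s+1}]\;\psi_{s+1}[0,M_s]\;\prod_{k=1}^s\frac{(T_k)_{J_k+M_k}}{(T_{k+1})_{J_k+M_k}}. \tag{11}
$$

Since $\prod_{k=1}^sA_k^{x_{k+1}-x_k}=A_s^N\prod_{k=1}^sa_k^{-x_k}$, the definitions of $\rho$ and $Z$ read

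$$
\rho(\mathbf x)=C\prod_{k=0}^sK_{A_k,A_{k+1}}(x_k,x_{k+1}),\qquad Z=C\,K_{u,A_{s+1}}(0,N), \tag{12}
$$

where $C=A_s^{-N}(q,qA_s)_N/(a_{s+1},A_{s+1})_N$.

For $j,l\ge0$, put

$$G_k^{j,l}=K_{u,A_k}(0,x_k)\,\phi_k[0,j]\,\psi_k[0,l],\qquad v=uq^{-j-l}.$$

The two Newton factors only move the starting point of the kernel from $(u,0)$ to $(v,j)$. To see this, write $A=A_k$ and $x=x_k$, and let $\doteq$ mean equality up to a nonzero factor depending only on $q,u,j,l$. For $x\ge j$,

$$
\begin{aligned}
G_k^{j,l}&=u^x\cdot(A)_x(Aq^x)_j\cdot(A/u)_x(Aq^x/u)_l\cdot\frac{(q^{-x})_j}{(q)_x}\cdot\frac{(q^{-x}/u)_l}{(qu)_x}\\
&\doteq u^x\cdot(A)_{x+j}\cdot(A/u)_{j+l}(A/v)_{x-j}\cdot\frac{q^{-jx}}{(q)_{x-j}}\cdot\frac{q^{-lx}}{(qv)_{x+j}}\\
&\doteq (T_k)_{j+l}\,K_{v,A}(j,x).
\end{aligned}
$$

For $x<j$, the first and last expressions both vanish. Lemma 1 now gives

$$
\sum_{x_k=0}^{x_{k+1}}G_k^{j,l}\,K_{A_k,A_{k+1}}(x_k,x_{k+1})=\frac{(T_k)_{j+l}}{(T_{k+1})_{j+l}}\,G_{k+1}^{j,l}. \tag{13}
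$$

Sum $\rho\,\Phi_J\Psi_{\mathbf m}$ over $x_1,\dots,x_s$, in that order. The part that involves $x_1$ is $G_1^{J_1,M_1}K_{A_1,A_2}(x_1,x_2)$. By (13), it sums to the first quotient in (11) times $G_2^{J_1,M_1}$. The latter concatenates with $\phi_2[J_1,J_2]\,\psi_2[M_1,M_2]$ to give $G_2^{J_2,M_2}$, so (13) applies again.

After $s$ steps we have all the quotients in (11), multiplied by $C\,G_{s+1}^{J_s,M_s}\,\phi_{s+1}[J_s,J_{s+1}]$. By (12), this proves (11).

### Step 3. The variables separate

Insert (10) into (11). The $k$-th quotient depends on no summation index other than $j_k$, so the multiple sum is a product of single sums:

$$
\langle R_{\mathbf n},\Psi_{\mathbf m}\rangle=\kappa\,Z\,\phi_{s+1}[0,N_s]\,\psi_{s+1}[0,M_s]\prod_{k=1}^sS_k, \tag{14}
$$

$$
S_k=\sum_{j=0}^{n_k}c_{n_k,j}(\tau_k,\sigma_k)\,\frac{(T_k)_{N_{k-1}+j+M_k}}{(T_{k+1})_{N_{k-1}+j+M_k}}.
$$

Suppose that $N_{k-1}\le M_k\le N_k$. Take out the factor $(T_k)_{2N_{k-1}}/(T_{k+1})_{2N_{k-1}}$ and apply Lemma 2 with $l=M_k-N_{k-1}$. This gives

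$$
S_k=\delta_{M_k,N_k}\,(-\tau_k)^{n_k}q^{\binom{n_k}2}\,\frac{(q,a_{k+1})_{n_k}\,(T_k)_{N_{k-1}+N_k}}{(T_{k+1})_{2N_k}}. \tag{15}
$$

Write $\mathbf m\preceq\mathbf n$ if $M_k\le N_k$ for all $k$; this is a partial order. If $\mathbf n\not\preceq\mathbf m$, take the least $k$ with $M_k<N_k$. Then $N_{k-1}\le M_{k-1}\le M_k<N_k$, so $S_k=0$ by (15). Hence

$$
\langle R_{\mathbf n},\Psi_{\mathbf m}\rangle=0\quad\text{unless}\quad\mathbf n\preceq\mathbf m. \tag{16}
$$

### Step 4. Triangularity

By (9), we may regard $\Phi_J$ and $\Psi_{\mathbf m}$ as polynomials in $z_1,\dots,z_s$. The polynomial $\Psi_{\mathbf m}$ is a nonzero multiple of $z^{\mathbf m}=z_1^{m_1}\cdots z_s^{m_s}$, plus a combination of monomials that properly divide $z^{\mathbf m}$. So $\{\Psi_{\mathbf m}:\mathbf m\preceq\mathbf n\}$ and $\{z^{\mathbf m}:\mathbf m\preceq\mathbf n\}$ have the same span.

Every monomial $z^{\mathbf m}$ in a term $\Phi_J$ of (10) satisfies $M_k\le J_k\le N_k$. In particular, $z^{\mathbf n}$ occurs only in the term with all $j_k=n_k$. By (9), its coefficient in that $\Phi_J$ is $u^{N_s}$ times its coefficient in $\Psi_{\mathbf n}$. Thus

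$$
R_{\mathbf n}\in L\,\Psi_{\mathbf n}+\operatorname{span}\{\Psi_{\mathbf m}:\mathbf m\prec\mathbf n\},\qquad
L=\kappa\,u^{N_s}\prod_{k=1}^s(-1)^{n_k}q^{-\binom{n_k}2}(\sigma_kq^{n_k-1})_{n_k}. \tag{17}
$$

Apply (17) to $R_{\mathbf m}$ and use (16). This shows that $\langle R_{\mathbf n},R_{\mathbf m}\rangle=0$ unless $\mathbf n\preceq\mathbf m$. The form is symmetric, so $\langle R_{\mathbf n},R_{\mathbf m}\rangle=0$ unless $\mathbf n=\mathbf m$.

The same two formulas give $\langle R_{\mathbf n},R_{\mathbf n}\rangle=L\,\langle R_{\mathbf n},\Psi_{\mathbf n}\rangle$. Insert (14) and (15). The signs and the factors $q^{\pm\binom{n_k}2}$ cancel, and $\kappa^2u^{N_s}\prod_k\tau_k^{n_k}=1$. What remains is

$$
\langle R_{\mathbf n},R_{\mathbf n}\rangle=Z\,E_{N_s}\prod_{k=1}^s(q,a_{k+1})_{n_k}\,(T_k)_{N_{k-1}+N_k}\,\frac{(T_{k+1}q^{N_{k-1}+N_k-1})_{n_k}}{(T_{k+1})_{2N_k}}.
$$

This is (4), because

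$$
\frac{(Uq^{i+j-1})_{j-i}}{(U)_{2j}}=\frac{(U/q)_{2j}}{(U/q)_{i+j}\,(U)_{2j}}=\frac{1-U/q}{(U/q)_{i+j}\,(1-Uq^{2j-1})}. \qquad ∎
$$

## 5. The second system

Put $N_k^*=n_k+\dots+n_s$ and $N_{s+1}^*=0$. The second system [GR, (2.20)] is

$$
\tilde R_{\mathbf n}(\mathbf x)=\prod_{k=1}^s r_{n_k}\Big(N-N^*_{k+1}-x_k;\ \frac{A_{s+1}}{A_k}q^{2N^*_{k+1}-1},\ \frac{A_k}{qA_{k-1}},\ \frac{q^{N^*_{k+1}-N-x_{k-1}}}{A_k},\ N-N^*_{k+1}-x_{k-1}\Big).
$$

(The arXiv text of [GR] misprints the sum $N_k^*$ as a product, and $x_k$ as $x_{kj}$.)

**Corollary** ([GR, (2.21), (2.22)]).

$$
\langle\tilde R_{\mathbf n},\tilde R_{\mathbf m}\rangle=\delta_{\mathbf n,\mathbf m}\;Z\,E_{N_s}\prod_{k=1}^s h\Big(\frac{A_{s+1}}{A_k},\frac{A_{s+1}}{A_{k-1}};\,N^*_{k+1},N^*_k\Big).
$$

*Proof.* We use the reflection of [T] and [GR]. Regard $A_0,\dots,A_{s+1}$ as the independent parameters, and put

$$
x'_k=N-x_{s+1-k},\qquad A'_k=q^{-2N}/A_{s+1-k},\qquad n'_k=n_{s+1-k}.
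$$

A prime on any other quantity means that it is formed with the $A'_k$. Substitution gives

$$\tilde R_{\mathbf n}(\mathbf x)=R'_{\mathbf n'}(\mathbf x'),\qquad T'_k=A_{s+1}/A_{s+1-k},\qquad E'_d=E_d.$$

By the theorem, it therefore suffices to show that $\rho'(\mathbf x')/Z'=\rho(\mathbf x)/Z$.

For $0\le t\le2N$, reversing the order of $t$ factors gives

$$(q^{1-2N}/a)_{2N-t}=(q^{1-2N}/a)_{2N}\,\frac{(-a)^tq^{\binom t2}}{(a)_t}.$$

Use this with $t=x+y$, once for $a=qA$ and once for $a=B$. For $0\le x\le y\le N$, we obtain

$$
K_{q^{-2N}/B,\;q^{-2N}/A}(N-y,N-x)=\gamma\,K_{A,B}(x,y)\,\frac{g_B(y)}{g_A(x)},\qquad g_A(x)=\frac{1-Aq^{2x}}{(A^2q^{2N+1})^x},
$$

with $\gamma$ independent of $x$ and $y$. In the product (12) the $g$'s telescope, and the endpoints $x_0$ and $x_{s+1}$ are fixed. So $\rho'(\mathbf x')/\rho(\mathbf x)$ is constant.

The theorem with $\mathbf n=\mathbf m=\mathbf 0$ says that $\rho$ and $\rho'$ have total masses $Z$ and $Z'$. Hence the constant is $Z'/Z$. ∎
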